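\documentclass[pra,reprint,a4paper,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Generation of Bright Matter-Wave Solitons with Arbitrarily Low Quantum Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a repulsive one-dimensional Bose gas can be converted into the exact $N$-body bright soliton with infidelity $\varepsilon$, in a time $O(\ln^2(1/\varepsilon))$ independent of $N$, by ramping the scattering length together with the depth of a $\mathrm{sech}^2$ well. A sudden switch leaves an infidelity above $2\%$ at large $N$, even when the mean-field profiles are matched perfectly. The ramp has a three-dimensional counterpart for stable solitons with finite-range interactions.
\end{abstract}

\maketitle

\section{Introduction}
\noindent In an ultracold gas, the main terms of the many-body Hamiltonian can be changed while an experiment is running. A Feshbach resonance sets the size and sign of the interaction \cite{chin}, and shaped light fields set the confinement \cite{henderson}. It is natural to ask how accurately these two controls can prepare a correlated state of many atoms.

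Bright solitons are a good test case. They have been produced singly \cite{khaykovich} and in trains \cite{strecker}, their excitation modes have been measured \cite{dicarli}, and they have been used in an interferometer \cite{mcdonald} (see Ref.~\cite{tamura} for a review). In one dimension the soliton is an exactly known bound state of $N$ atoms \cite{mcguire,lai}, whose center of mass moves as a single heavy quantum particle. Proposals for mesoscopic superpositions \cite{weiss} and Bell states \cite{gertjerenken} build on this picture.

Solitons are usually made by reversing the sign of the interaction in a repulsive condensate, which excites the cloud. Edmonds, Billam, Gardiner and Busch \cite{edmonds} proposed to avoid this by shaping the initial trap so that the Gross--Pitaevskii ground state already has the soliton profile. They tested the idea with mean-field and truncated Wigner simulations, the former including finite-time switches. Variational shortcuts for changing the width of a soliton \cite{li,huang}, Castin's calculation of the atoms ejected on opening a trap \cite{castin}, and a recent adiabatic theorem for the Gross--Pitaevskii equation \cite{schraven} also work with a classical field. They do not bound the overlap with the $N$-body bound state.

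Beyond mean field, scale-invariant shortcuts are exact but preserve the sign of the interaction \cite{delcampo}, while slow passage to attraction has been analyzed for a homogeneous gas in the thermodynamic limit \cite{koch}. The size-independent adiabatic theorem of Ref.~\cite{bachmann} concerns local observables of gapped spin systems. Following the full wave function typically takes a time that grows with system size \cite{lychkovskiy}. A freely moving soliton poses the further difficulty that the spectral gap closes.

In this work we show that the full $N$-body soliton can nevertheless be prepared. We apply the profile matching of Ref.~\cite{edmonds} at every instant of a specially timed ramp of duration $T$. The infidelity is then at most $Ce^{-c\sqrt{T}}$, with the same ramp and the same constants for all $N\geq2$. We know of no earlier guarantee of this kind. The main tool is a bound on transition probabilities that needs no gap. It uses continuation to complex time along dissipative paths, an idea from the theory of gapped adiabatic transitions \cite{davis,joye}. Our estimates on fluctuations adapt the methods of Refs.~\cite{pickl,seiringer,lnss}.

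Section~\ref{sec:pe} derives the transition bound, beginning with a finite-level example. Section~\ref{sec:pot} defines the protocol and states the main result. The attractive part of the ramp is treated in Sec.~\ref{sec:att}, and the repulsive part in Secs.~\ref{sec:fluc} and \ref{sec:rep}. We compare with the sudden switch in Sec.~\ref{sec:quench}, turn to three dimensions in Sec.~\ref{sec:3d}, and conclude in Sec.~\ref{sec:con}.

\section{\label{sec:pe}Pedagogical example}
\noindent The mechanism is easiest to see with finitely many levels. Let $A$ and $K\geq0$ be Hermitian matrices, put $B=A+K$, and consider
\begin{equation}\label{eq:toy}
i\frac{d\psi}{du}=[A+f(u)K]\psi,\qquad f(u)=\frac{1}{1+e^{u/\tau}}.
\end{equation}
The Hamiltonian decreases from $B$ to $A$. We start in a normalized eigenstate, $B\Psi=E\Psi$, so that $\psi\simeq e^{-iEu}\Psi$ as $u\to-\infty$. As $u\to+\infty$ we have $\psi\simeq e^{-iAu}\chi$ for some vector $\chi$.

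The solution is analytic in the strip $|\mathrm{Im}\,u|<\pi\tau$. Since $f$ approaches its limits exponentially, both asymptotic forms hold on each horizontal line, with the same $\Psi$ and $\chi$. On the line $u=u_1+iy$ with $0\leq y<\pi\tau$,
\begin{equation}
\frac{d\|\psi\|^2}{du_1}=-\frac{2e^{u_1/\tau}\sin(y/\tau)}{|1+e^{u/\tau}|^2}\langle\psi,K\psi\rangle\leq0 .
\end{equation}
Comparing the two ends gives $\|e^{yA}\chi\|\leq e^{yE}$. Letting $y\to\pi\tau$,
\begin{equation}\label{eq:weight}
\|e^{\pi\tau(A-E)}\chi\|\leq1 .
\end{equation}
The probability of finishing with energy at least $E'$ is therefore at most $e^{-2\pi\tau(E'-E)}$. Neither a gap, nor the dimension, nor the size of $K$ enters this bound.

For the Bose gas we need unbounded operators and a ramp of finite length. Let $f_L$ equal $f$ on $[-L,L]$, with $f_L=1$ before this interval and $f_L=0$ after it. Let $\psi_L$ solve Eq.~\eqref{eq:toy} with $f_L$ in place of $f$, and $\psi_L=e^{-iEu}\Psi$ for $u\leq-L$.

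\medskip\noindent\textbf{Lemma.} \emph{Let $A$ and $B=A+K$ be self-adjoint and bounded below, with a common form domain and $K\geq0$. Then, in the state $\psi_L(u)$,}
\begin{equation}\label{eq:energy}
\langle A+f_L(u)K\rangle\leq E .
\end{equation}
\emph{Suppose that $\langle K\rangle\leq k(u)$ in $\psi_{L'}(u)$ for every $L'>0$. If $Q$ is the spectral projector onto $A\geq E'$, then}
\begin{align}
\|Q\psi_L(L)\|\leq{}&e^{-\pi\tau(E'-E)}\nonumber\\
&+\bigg[2\int_{|u|>L}e^{-|u|/\tau}k(u)\,du\bigg]^{1/2}.\label{eq:lemma}
\end{align}

\noindent\emph{Proof.} The evolution is well defined on the form domain \cite{kisynski}. Equation~\eqref{eq:energy} follows from $d\langle A+f_LK\rangle=\langle K\rangle\,df_L\leq0$, which includes the two jumps. For $L'>L$, the difference $f_L-f_{L'}$ vanishes on $[-L,L]$ and has modulus at most $e^{-|u|/\tau}$ elsewhere. Integrating
\[
\frac{d}{du}\langle\psi_L,\psi_{L'}\rangle=i(f_L-f_{L'})\langle\psi_L,K\psi_{L'}\rangle
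\]
and using the Cauchy--Schwarz inequality bounds $\|\psi_L-\psi_{L'}\|$ by the last term of Eq.~\eqref{eq:lemma}. As $\|Q\psi_L(u)\|$ is constant for $u\geq L$, it remains to show that
\begin{equation}\label{eq:limsup}
\limsup_{L'\to\infty}\|Q\psi_{L'}(L')\|\leq e^{-\pi\tau(E'-E)}.
\end{equation}

Restrict both forms to increasing finite-dimensional subspaces that contain $\Psi$ and whose union is dense in the form domain. Each restriction of $B$ still has the eigenvector $\Psi$. The form norms of $A$ and $B$ are equivalent, so Eq.~\eqref{eq:energy} gives $\langle K\rangle\leq k_0$, with $k_0$ independent of $u$, $L'$ and the subspace. In the $n$th subspace we compare with the untruncated ramp as above and use Eq.~\eqref{eq:weight}. This yields
\[
\psi^{(n)}_{L'}(L')=e^{-\pi\tau(A_n-E)}\xi_n+\zeta_n,
\]
with $\|\xi_n\|\leq1$ and $\|\zeta_n\|^2\leq4\tau k_0e^{-L'/\tau}$.

The restricted solutions are bounded in form norm. Any weak limit solves the full equation, and so equals $\psi_{L'}$ by uniqueness. Also $e^{-\pi\tau A_n}$, extended by zero, tends strongly to $e^{-\pi\tau A}$ by monotone convergence of forms \cite{simon}. Passing to weak limits of $\xi_n$ and $\zeta_n$ gives the same decomposition for $\psi_{L'}(L')$, which proves Eq.~\eqref{eq:limsup}. \hfill$\square$

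\section{Many-Body Soliton Engineering}
\subsection{\label{sec:pot}Determination of the trapping potential}
\noindent Consider $N\geq2$ bosons of mass $m$ on a line, with contact coupling $g_{\rm 1d}=\lambda g$, where $g>0$ and the target has $\lambda=-1$. With $\ell_0=\hbar^2/[mg(N-1)]$, we measure lengths in units of $2\ell_0$, energies in units of $|\mu|=\hbar^2/8m\ell_0^2$, and times in units of $\hbar/|\mu|$. Independence of $N$ is thus meant at fixed soliton width.

The mean-field soliton is $\phi=2^{-1/2}\sech x$, with density $\rho=\phi^2$. It is stationary at coupling $\lambda$ in the potential
\begin{equation}\label{eq:U}
U_\lambda(x)=-2(1+\lambda)\sech^2x .
\end{equation}
Including a convenient constant, the exact Hamiltonian is
\begin{align}
H_\lambda={}&\sum_j\Big[-\partial_j^2+U_\lambda(x_j)+1+\frac{2\lambda}{3}\Big]\nonumber\\
&+\frac{4\lambda}{N-1}\sum_{i<j}\delta(x_i-x_j).\label{eq:H}
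\end{align}
A jump from $\lambda=1$ to $\lambda=-1$ is the prescription of Ref.~\cite{edmonds} for an untrapped target, with $N-1$ in place of $N$.

At $\lambda=-1$ the well has disappeared. The quantum soliton has the internal wave function \cite{mcguire}
\begin{equation}
\Psi_S\propto\exp\Big(-\frac{1}{N-1}\sum_{i<j}|x_i-x_j|\Big).
\end{equation}
Let $\Pi$ project onto the products of $\Psi_S$ with an arbitrary center-of-mass wave packet. The fidelity $\mathcal F=\|\Pi\psi\|^2$ is the probability that all $N$ atoms are in the bound state, and it is conserved once the ramp has ended.

\medskip\noindent\textbf{Theorem.} \emph{For each $\lambda_{\rm i}\geq0$ there are constants $C,c>0$ with the following property. For every $T>0$ there is a non-increasing ramp $\lambda(t)$ from $\lambda_{\rm i}$ to $-1$, of duration $T$, which for all $N\geq2$ takes the ground state of $H_{\lambda_{\rm i}}$ to a state with}
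\begin{equation}\label{eq:main}
1-\mathcal F\leq Ce^{-c\sqrt T}.
\end{equation}

The proof occupies the next three subsections and rests on two structural facts. The first concerns the final spectrum. The Bethe states of $H_{-1}$ are complete \cite{prolhac}. They consist of freely moving clusters, and a cluster of $n$ atoms has binding energy $n(n^2-1)/[3(N-1)^2]$. The cheapest way to break the soliton is to detach one atom. With $\Delta=N/(N-1)\in(1,2]$, this gives
\begin{equation}\label{eq:threshold}
H_{-1}\geq-\frac{2\Delta}{3},\qquad H_{-1}\geq\frac{\Delta}{3}\ \text{ on }\ker\Pi .
\end{equation}

The second fact is a cancellation. Write $H_\lambda=H_0+\lambda W$, where $H_0=\sum_jh_j$ and $h=-\partial^2+1-2\sech^2x$. The operator $h$ annihilates $\phi$, and the rest of its spectrum is $[1,\infty)$. For a real even pair potential $v$, define
\begin{align}
w_v(x,y)={}&v(x-y)-(v*\rho)(x)-(v*\rho)(y)\nonumber\\
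&+\textstyle\int\rho\,(v*\rho),\nonumber\\
W[v]={}&\frac{1}{N-1}\sum_{i<j}w_v(x_i,x_j).\label{eq:W}
\end{align}
Since $\int\rho^2=1/3$, we have $W=W[4\delta]$. Let $p_j$ project atom $j$ onto $\phi$, and let $q_j=1-p_j$. The kernel $w_v$ has zero mean in each variable, so
\begin{equation}\label{eq:cancel}
p_1w_v(x_1,x_2)p_1=p_2w_v(x_1,x_2)p_2=0 .
\end{equation}
Profile matching has removed the terms of order $\sqrt N$ that would excite atoms singly from the condensate.

Finally, the number of excited atoms $\mathcal N=\sum_jq_j$ obeys $\mathcal N\leq H_0$. For a symmetric state $\psi$, let $\psi_n$ be its component with $\mathcal N=n$, and put $\theta_n=\langle\psi_n,H_0\psi_n\rangle$. Symmetry gives
\begin{equation}\label{eq:count}
\|h_1^{1/2}q_2\psi_n\|^2=\frac{(n-1)\theta_n}{N(N-1)} .
\end{equation}

\subsection{\label{sec:att}Dynamics on the attractive side}
\noindent We first take the ideal condensate $\phi^{\otimes N}$ at $\lambda=0$ to the soliton. Its mean energy in $H_{-1}$ is zero, which is below the threshold in Eq.~\eqref{eq:threshold}. To exploit this we apply the Lemma with
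\begin{equation}
A=H_{-1},\qquad B=9H_0+\frac{\Delta}{12},\qquad\Psi=\phi^{\otimes N}.
\end{equation}
Here $E=\Delta/12$, and $E'=\Delta/3$ gives $E'-E\geq1/4$.

Up to a scalar, $A+fK=(1+8f)H_\lambda$. Equation~\eqref{eq:toy} is therefore the physical Schr\"odinger equation for the ramp
\begin{equation}\label{eq:ramp}
\lambda=-\frac{1}{1+9e^{-u/\tau}},\qquad dt=[1+8f(u)]\,du .
\end{equation}
Its restriction to $|u|\leq L$ lasts a time $10L$, with jumps of order $e^{-L/\tau}$ at the two ends. We must check that $K\geq0$ and bound $\langle K\rangle$ uniformly in $N$.

\emph{Positivity of $K=8H_0+W+\Delta/12$.} Put $P=p_1p_2$. By Eq.~\eqref{eq:cancel}, $w_\delta P=q_1q_2\delta_{12}P$, where $\delta_{12}=\delta(x_1-x_2)$. Also $w_\delta\geq-2/3$, because $\rho\leq1/2$. Hence
\[
w_\delta\geq-\tfrac23(q_1+q_2)+(q_1q_2\delta_{12}P+{\rm H.c.}).
\]
With $\theta=\langle H_0\rangle$, it follows that
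\begin{equation}\label{eq:Wlow}
\langle W\rangle\geq-\tfrac83\theta-4N\sum_{n\geq2}|\langle q_1q_2\psi_n,\delta_{12}P\psi_{n-2}\rangle| .
\end{equation}

The continuum states of $h$ are $(ik-\tanh x)e^{ikx}/\sqrt{2\pi(1+k^2)}$, with energy $1+k^2$. Expanding any $\alpha\perp\phi$ in these states gives $|\alpha(x)|^2\leq G(x)\langle\alpha,h\alpha\rangle$, where
\[
G(x)=\int\frac{dk}{2\pi}\frac{k^2+\tanh^2x}{(1+k^2)^2}=\frac{1+\tanh^2x}{4}.
\]
Since $\int G\rho^2=1/10$, each matrix element in Eq.~\eqref{eq:Wlow} is at most $10^{-1/2}\|h_1^{1/2}q_2\psi_n\|\,\|\psi_{n-2}\|$. Using Eq.~\eqref{eq:count} and $\sum_n(n-1)\|\psi_{n-2}\|^2\leq\theta+1$, we obtain
\begin{align*}
\langle W\rangle&\geq-\tfrac83\theta-\sqrt{\tfrac85\Delta\,\theta(\theta+1)}\\
&\geq-\tfrac83\theta-\tfrac{24}{5}\theta-\tfrac{\Delta}{12}(\theta+1).
\end{align*}
Thus $\langle K\rangle\geq(8/15-\Delta/12)\theta\geq0$.

\emph{Growth of $\langle K\rangle$.} The center of mass spreads as the well is removed, so $\langle K\rangle$ can grow. We show that the growth is at most quadratic. Define
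\begin{equation}\label{eq:rs}
s_j=\tanh x_j,\qquad r_j=\frac{1}{N-1}\sum_{l\neq j}{\rm sgn}(x_j-x_l).
\end{equation}
Integration by parts, with $\sum_jr_j^2=(N+2\Delta)/3$, gives
\begin{align*}
\theta&=\sum_j\|(\partial_j+s_j)\psi\|^2,\\
\mathcal E\equiv\langle H_{-1}\rangle+\tfrac23\Delta&=\sum_j\|(\partial_j+r_j)\psi\|^2 .
\end{align*}
With $R=\sum_j(r_j-s_j)^2$, the three numbers $\sqrt\theta$, $\sqrt{\mathcal E}$ and $\langle R\rangle^{1/2}$ therefore obey the triangle inequalities.

The function $R$ is bounded and Lipschitz, because
\begin{equation}\label{eq:rank}
\sum_jr_js_j=\frac{1}{N-1}\sum_{i<j}|s_i-s_j| .
\end{equation}
Its derivatives $\partial_jR=-2(r_j-s_j)\sech^2x_j$ satisfy $|\nabla R|^2\leq4R$. For any $\lambda(t)$, the continuity equation then gives
\begin{align}
\frac{d\langle R\rangle}{dt}&=2\,{\rm Im}\sum_j\langle(\partial_jR)\psi,(\partial_j+r_j)\psi\rangle\nonumber\\
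&\leq4\sqrt{\langle R\rangle\mathcal E}.\label{eq:Rdot}
\end{align}
The real term $r_j$ could be inserted because it does not change the imaginary part.

Put $\mathcal E_*=3\Delta/4\leq3/2$. Equation~\eqref{eq:energy} and the definition of $K$ read
\[
\mathcal E+f_{L'}\langle K\rangle\leq\mathcal E_*,\qquad\langle K\rangle=9\theta+\mathcal E_*-\mathcal E .
\]
For $u\leq0$ we have $f_{L'}\geq1/2$, so $\langle K\rangle\leq3$. At $u=0$ the two relations give $\mathcal E+9\theta\leq\mathcal E_*$, and hence $\langle R\rangle^{1/2}\leq\frac43\sqrt{\mathcal E_*}$. For $u\geq0$ we have $dt/du\leq5$, so Eq.~\eqref{eq:Rdot} implies $\langle R\rangle^{1/2}\leq(\frac43+10u)\sqrt{\mathcal E_*}$. Therefore $\sqrt\theta\leq(\frac73+10u)\sqrt{\mathcal E_*}$, and
\[
\langle K\rangle\leq\tfrac32[(7+30u)^2+1]\leq1350\,(u+\tfrac14)^2 .
\]

For $\tau\geq1$ the square bracket in Eq.~\eqref{eq:lemma} is now at most $2700\,\tau(L+2\tau)^2e^{-L/\tau}$. Since $1-\Pi\leq Q$ by Eq.~\eqref{eq:threshold}, we conclude that for every $N\geq2$
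\begin{equation}\label{eq:explicit}
\sqrt{1-\mathcal F}\leq e^{-\pi\tau/4}+52\sqrt\tau\,(L+2\tau)\,e^{-L/2\tau}.
\end{equation}
For example, $\tau=6$ and $L=220$ guarantee $1-\mathcal F<10^{-4}$ at any atom number. We have not optimized the constants.

\subsection{\label{sec:fluc}Control of fluctuations}
\noindent For the repulsive side we need two uniform estimates. Let $E_\lambda$ be the ground-state energy and $G_\lambda=H_\lambda-E_\lambda+1$. We claim that there are $M\geq1$ and $0<\Gamma\leq1$ such that, for all $N\geq2$ and $0\leq\lambda\leq\lambda_{\rm i}$, the ground state is unique and
\begin{equation}\label{eq:uniform}
\pm W\leq MG_\lambda,\qquad{\rm gap}(H_\lambda)\geq\Gamma .
\end{equation}
We follow the strategy of Refs.~\cite{seiringer,lnss}, giving the details because the interaction here is a delta function. Below, $C$ denotes constants independent of $N$.

\emph{Relative bound.} Let $\|v\|_*$ be the smallest constant such that $\pm v(\cdot-y)\leq\|v\|_*(1+h)$ for all $y$. With $\|\alpha\|_1=\|(1+h_1)^{1/2}\alpha\|$, we have $|\langle\alpha,w_v\beta\rangle|\leq4\|v\|_*\|\alpha\|_1\|\beta\|_1$. Put $z_n^2=\theta_n+\|\psi_n\|^2$. Symmetry and Eq.~\eqref{eq:count} give
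\begin{align*}
\|p_1p_2\psi_n\|_1&\leq z_n/\sqrt{n+1},\\
\|p_1q_2\psi_n\|_1,\ \|q_1p_2\psi_n\|_1&\leq z_n\sqrt{2/N},\\
\|q_1q_2\psi_n\|_1&\leq z_n\sqrt{2n}/N .
\end{align*}
Insert these projectors in $\langle W[v]\rangle=\frac N2\langle w_v(x_1,x_2)\rangle$. By Eq.~\eqref{eq:cancel}, only four types of block survive. In units of $C\|v\|_*$, they are bounded by
\begin{equation}\label{eq:blocks}
\begin{aligned}
(qq,pp)&:\ z_nz_{n-2},&(qq,pq)&:\ \sqrt{n/N}\,z_nz_{n-1},\\
(pq,qp)&:\ z_n^2,&(qq,qq)&:\ (n/N)\,z_n^2 .
\end{aligned}
\end{equation}
Summing over $n$ gives $\pm W[v]\leq C\|v\|_*(H_0+1)$.

If $v$ is continuous with non-negative Fourier transform, then $w_v$ is a positive kernel and $\sum_{i,j}w_v(x_i,x_j)\geq0$. Removing the diagonal terms, each at most $4v(0)$, gives
\begin{equation}\label{eq:positive}
W[v]\geq-4v(0).
\end{equation}
This applies to $v_\kappa=\frac\kappa2e^{-\kappa|x|}$. We have $1+h\geq1$ and $1+h\geq-\partial^2$, together with
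\begin{align*}
\|\alpha\|_\infty^2&\leq\|\alpha\|\,\|\alpha'\|,\\
\big||\alpha(x)|^2-|\alpha(y)|^2\big|&\leq2\|\alpha\|_\infty\|\alpha'\|\,|x-y|^{1/2}.
\end{align*}
Hence $\|\delta\|_*\leq1$ and $\|\delta-v_\kappa\|_*\leq2\kappa^{-1/2}$. Splitting $\delta=v_\kappa+(\delta-v_\kappa)$, with $\kappa$ large and fixed, yields
\begin{equation}\label{eq:coercive}
\tfrac12H_0-C\leq H_\lambda\leq C(H_0+1).
\end{equation}
The trial state $\phi^{\otimes N}$ shows that $E_\lambda\leq0$. The first part of Eq.~\eqref{eq:uniform} follows.

\emph{Gap at large $N$.} Identify each $\psi_n$ with an $n$-particle vector in the Fock space over $\phi^\perp$ \cite{lnss}. Choose real orthonormal Schwartz functions $\varphi_1,\varphi_2,\dots$ whose span is dense in $H^1\cap\phi^\perp$, with annihilation operators $a_k$. Up to factors $1+O((n+1)/N)$, the two left-hand blocks in Eq.~\eqref{eq:blocks} form the interaction term of the Bogoliubov Hamiltonian
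\[
\mathbb H=\sum_{k,l}\big[h_{kl}a_k^\dagger a_l+2\lambda\rho_{kl}(a_k^\dagger a_l^\dagger+a_ka_l+2a_k^\dagger a_l)\big].
\]
On states with $\mathcal N\leq n_*\ll N$ we therefore have
\begin{equation}\label{eq:bog}
\pm(H_\lambda-\mathbb H)\leq C\sqrt{n_*/N}\,(H_0+1).
\end{equation}

The two lowest min-max values of $H_\lambda$ converge to those of $\mathbb H$. The upper bounds follow from Eq.~\eqref{eq:bog} with fixed trial spaces. For the lower bounds take smooth functions $\chi_<$, $\chi_>$ of $\mathcal N/n_*$, with $\chi_<^2+\chi_>^2=1$, where $\chi_<$ is one below $1/2$ and zero above $1$. As $H_\lambda$ changes $\mathcal N$ by at most two, Eq.~\eqref{eq:blocks} shows that it differs from $\chi_<H_\lambda\chi_<+\chi_>H_\lambda\chi_>$ by at most $Cn_*^{-2}(H_0+1)$. For a normalized state of bounded energy, Eq.~\eqref{eq:coercive} gives $\|\chi_>\psi\|^2\leq C/n_*$, and so
\[
\langle\chi_<\psi,\mathbb H\chi_<\psi\rangle\leq\langle H_\lambda\rangle+C/n_*+C\sqrt{n_*/N}.
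\]
Applying this to nearly optimal trial spaces of $H_\lambda$, with $n_*=N^{1/3}$, proves the convergence.

Restricted to the first $\nu$ modes, and written in terms of $X_k=(a_k+a_k^\dagger)/\sqrt2$,
\[
\mathbb H=-\tfrac12\nabla_X\cdot h\nabla_X+\tfrac12X\cdot(h+8\lambda\rho)X+{\rm const}.
\]
Here $h\geq1$ and $\rho\geq0$ are $\nu\times\nu$ matrices. The normal-mode frequencies are the eigenvalues of
\[
\omega=[h^{1/2}(h+8\lambda\rho)h^{1/2}]^{1/2}\geq h\geq1,
\]
and the ground state is
\begin{equation}\label{eq:gauss}
\Phi_\nu\propto e^{-X\cdot DX/2},\qquad D=h^{-1/2}\omega h^{-1/2}\geq1 .
\end{equation}
The min-max values converge as $\nu\to\infty$, so $\mathbb H$ has a gap of at least $1$. Hence $\liminf_{N}{\rm gap}(H_\lambda)\geq1$.

\emph{Gap at every $N$.} Drop the constant in Eq.~\eqref{eq:H}, and let $E^-$ be the bottom of the spectrum when atom 1 is deleted. The interaction is repulsive and the well vanishes at infinity, so the spectrum below $E^-$ is discrete by the usual Hunziker--van Winter--Zhislin argument \cite{reed}. Multiplying a near-minimizer for $E^-$ by $\sqrt\kappa\,e^{-\kappa|x_1|}$ adds an energy of at most
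\[
\kappa\Big[\kappa-4(1+\lambda)\int\rho\,e^{-2\kappa|x|}dx+4\lambda\Big].
\]
The bracket tends to $-4$ as $\kappa\to0$, so an isolated ground state exists. It is unique and positive \cite{reed}, and therefore symmetric.

Combined with the large-$N$ result, this gives $\inf_N{\rm gap}(H_\lambda)>0$ for each $\lambda$. The relative bound and the min-max principle imply, for $d=|\lambda'-\lambda|<1/M$,
\begin{equation}\label{eq:cont}
{\rm gap}(H_{\lambda'})\geq(1-Md)\,{\rm gap}(H_\lambda)-2Md .
\end{equation}
Compactness of $[0,\lambda_{\rm i}]$ completes the proof of Eq.~\eqref{eq:uniform}.

\subsection{\label{sec:rep}Dynamics on the repulsive side}
\noindent Divide $[0,\lambda_{\rm i}]$ into $J$ steps of length $d\leq\Gamma/6M$, with $J$ independent of $N$. For the step from $\lambda=a$ to $\lambda=a-d$ we apply the Lemma with
\begin{equation}
A=H_{a-d},\qquad K=H_{a+d}-E_{a+d}\geq0 .
\end{equation}
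Then $B=2H_a-E_{a+d}$, and $\Psi$ is the ground state of $H_a$. The physical ramp is
\begin{equation}\label{eq:step}
\lambda=a-d\,\frac{1-f}{1+f},\qquad dt=(1+f)\,du,
\end{equation}
and it lasts a time $3L$.

We need to compare $E=2E_a-E_{a+d}$ with $E_{a-d}$. Let $\psi$ be normalized, with $\sigma=\langle H_a\rangle-E_a$. Its component $\psi_\perp$ orthogonal to $\Psi$ satisfies $\|\psi_\perp\|^2\leq\sigma/\Gamma$ and $\langle\psi_\perp,G_a\psi_\perp\rangle\leq2\sigma/\Gamma$. Writing $\overline W=\langle\Psi,W\Psi\rangle$, Eq.~\eqref{eq:uniform} gives
\[
|\langle W\rangle-\overline W|\leq3M\sigma/\Gamma+2M\sqrt{2\sigma/\Gamma}.
\]
Consequently
\begin{align*}
\langle H_{a\pm d}\rangle-E_a\mp d\,\overline W&\geq\sigma/2-2Md\sqrt{2\sigma/\Gamma}\\
&\geq-4M^2d^2/\Gamma .
\end{align*}
Minimizing for each sign and adding gives $E-E_{a-d}\leq8M^2d^2/\Gamma<\Gamma/2$.

The relative bound also gives $K\leq(1+2Md)G_{a-d}\leq\frac43G_{a-d}$. By Eq.~\eqref{eq:energy} we may therefore take $k(u)=2$. With $E'=E_{a-d}+\Gamma$, the Lemma bounds the amplitude outside the new ground state by
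\begin{equation}\label{eq:steperr}
e^{-\pi\tau\Gamma/2}+\sqrt{8\tau}\,e^{-L/2\tau}.
\end{equation}

The complete protocol consists of these $J$ steps followed by the ramp \eqref{eq:ramp}. Each step produces the next ground state, up to a phase, with a norm error at most $\sqrt2$ times Eq.~\eqref{eq:steperr}. By unitarity these errors at worst add to Eq.~\eqref{eq:explicit}. Choosing $L=2\tau^2$ makes every term exponentially small in $\tau$, while
\begin{equation}
T=(3J+10)L=(6J+20)\tau^2 .
\end{equation}
This gives Eq.~\eqref{eq:main} for $\tau\geq1$. Shorter times are covered by increasing $C$, and the Theorem is proved.

\subsection{\label{sec:quench}Quench dynamics}
\noindent Profile matching alone cannot achieve this. We show that a sudden switch from the ground state at any $\lambda_{\rm i}\geq0$ has
\begin{equation}\label{eq:floor}
\limsup_{N\to\infty}\mathcal F\leq\frac{2\sqrt6}{5}<0.98 .
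\end{equation}

Let $\bar s=N^{-1}\sum_js_j$ and define
\[
b=N^{-1/2}\sum_j(s_j-\bar s)(\partial_j+r_j).
\]
On a soliton state, $\partial_j+r_j$ differentiates only the center-of-mass factor, with a result independent of $j$. Hence $b$ annihilates such states, and $\Pi b^\dagger=0$.

Under the density $\rho$, the variable $s=\tanh x$ is uniform on $[-1,1]$. The bounded kernel $|s-s'|-(s^2+s'^2)/2-1/3$ thus has zero mean in each variable. Let $\widetilde W$ be its pair sum, normalized as in Eq.~\eqref{eq:W}. From Eq.~\eqref{eq:rank} and $\sum_jr_j=0$,
\[
b^\dagger=N^{-1/2}\Big[\sum_jO_j+\widetilde W+\Big(\sum_j\partial_j\Big)\bar s\Big],
\]
where $O\alpha=-(s\alpha)'+(s^2/2+1/6)\alpha$.

Choose the first mode to be $\varphi_1=\frac{\sqrt5}{2}(3s^2-1)\phi$. Then $O\phi=5\varphi_1/(3\sqrt5)$ and $O^\dagger\phi=-\varphi_1/(3\sqrt5)$. Let $\Theta$ be a fixed vector with finitely many excitations in finitely many modes. The vector $\widetilde W\Theta$ stays bounded as $N\to\infty$, by Eq.~\eqref{eq:blocks} with $h$ replaced by $q$. The last term in the bracket is also bounded on $\Theta$, being a product of two zero-mean one-body sums, each divided by $\sqrt N$. Therefore
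\[
b^\dagger\Theta\to\frac{5a_1^\dagger-a_1}{3\sqrt5}\,\Theta .
\]
It follows that $\Pi$ tends strongly to zero on the orthogonal complement of $\ker(5a_1-a_1^\dagger)$. This kernel consists of the states whose first mode has the wave function $e^{-X_1^2/3}$, for which $X_1$ has variance $3/4$.

By the energy convergence and the gap of Sec.~\ref{sec:fluc}, the initial state is arbitrarily close to $\Phi_\nu$ when first $\nu$ and then $N$ is taken large. In $\Phi_\nu$ the variable $X_1$ is Gaussian, with variance $V=\frac12(D^{-1})_{11}\leq1/2$ by Eq.~\eqref{eq:gauss}. The weight of $\Phi_\nu$ in the kernel is at most the classical fidelity of the two distributions of $X_1$, namely
\[
\frac{2\sqrt{3V/4}}{V+3/4}\leq\frac{2\sqrt6}{5}.
\]
This proves Eq.~\eqref{eq:floor}. Attraction enhances the fluctuations of this mode and repulsion reduces them, so the two states differ even when their mean profiles agree.

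\subsection{\label{sec:3d}Extension to 3D}
\noindent With an attractive contact term the three-dimensional Gross--Pitaevskii energy is unbounded below, so we use an interaction of finite range. Let $U$ be a harmonic trap, and let $v$ be real, even and continuous with non-negative Fourier transform, for example a Gaussian. The target is the exact ground state for the pair potential $-v/(N-1)$. We assume that the mean-field energy
\[
\mathcal G[\alpha]=\langle\alpha,(-\nabla^2+U)\alpha\rangle-\tfrac12\textstyle\int|\alpha|^2(v*|\alpha|^2)
\]
has a stable minimizer $\phi>0$. By this we mean that, for some $\eta>0$ and all normalized $\alpha$,
\begin{equation}\label{eq:stable}
\mathcal G[\alpha]-\mathcal G[\phi]\geq\eta\,(1-|\langle\phi,\alpha\rangle|^2).
\end{equation}

We ramp the pair potential $\lambda v/(N-1)$ in the trap
\begin{equation}
U_\lambda=U-(1+\lambda)\,v*\rho,\qquad\rho=\phi^2 .
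\end{equation}
Up to a constant this again gives $H_\lambda=H_0+\lambda W[v]$, with $H_0$ a one-body operator annihilating $\phi^{\otimes N}$. The mean-field energy of $H_\lambda$ is the left side of Eq.~\eqref{eq:stable} plus $(1+\lambda)/2$ times a non-negative quadratic form in $|\alpha|^2-\rho$. Hence $\phi$ is its unique non-degenerate minimizer for every $\lambda\geq-1$.

We now use the following known result. Suppose that the one-body operator is bounded below with compact resolvent, the pair potential is bounded, and the mean-field minimizer is unique and non-degenerate. Then the gas condenses completely \cite{lnr}. Moreover, each eigenvalue, less $N$ times the minimal mean-field energy, converges to the corresponding eigenvalue of a Bogoliubov Hamiltonian with a simple isolated ground state (Theorems 2.1 and 2.2 of Ref.~\cite{lnss}).

Applied to $H_\lambda$, this gives a positive limiting gap. The gap at each fixed $N$ is also positive, since the spectrum is discrete and the ground state unique. Applied to $H_{-1}-\eta\mathcal N/2$, the same result gives $H_{-1}\geq\eta\mathcal N/2-C$, and Eq.~\eqref{eq:positive} extends this bound to $-1\leq\lambda\leq\lambda_{\rm i}$. For bounded $v$ the estimates \eqref{eq:blocks} hold with $h$ replaced by $q$, so $\pm W[v]\leq C(\mathcal N+1)$.

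Together with Eq.~\eqref{eq:cont}, these bounds establish Eq.~\eqref{eq:uniform} on all of $[-1,\lambda_{\rm i}]$. The steps \eqref{eq:step} can then cover the whole ramp. Equation~\eqref{eq:main} follows, with $\mathcal F$ the squared overlap with the exact three-dimensional ground state and constants again independent of $N$.

\section{\label{sec:con}Conclusion}
\noindent We have shown that a monotone ramp of the scattering length and of one well depth prepares the quantum bright soliton with any desired many-body infidelity $\varepsilon$. In soliton units the time needed is $O(\ln^2(1/\varepsilon))$ for every atom number, and the controls remain bounded. A matched sudden switch uses the same controls but cannot reach $98\%$ fidelity at large $N$.

The result assumes an initial ground state, a known atom number and no losses. Its constants are explicit on the attractive side. On the repulsive side and in three dimensions we have proved only that they are independent of $N$, and the three-dimensional statement requires a finite-range interaction and the stability condition \eqref{eq:stable}. Whether $\ln^2(1/\varepsilon)$ can be reduced to $\ln(1/\varepsilon)$ remains open. Since the Lemma uses no special property of the Bose gas, it may also be useful for releasing other self-bound states from a trap.

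\end{document}
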